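\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Sp}{\mathbb S}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\Mb}{\overline{\mathcal M}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\genus}{genus}

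\title{The Willmore energy of nodal surfaces:\\ bubble classification at every energy and in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least Willmore energy $\beta^n(X)$ with which genus-$p$ immersions into $\R^n$ can degenerate to a given nodal surface $X$. For every $X$ and every $n\ge3$, it is attained by finitely many branched immersions arranged along a tree, and minimizing sequences converge strongly to such a configuration. For maximally degenerate $X$ we compute the value. It is $4\pi$ times the gonality of $X$ if $n\ge4$. If $n=3$, it is $4\pi$ times an integer read off from the dual graph, and all bubbles are M\"obius images of minimal surfaces. We also find exactly which $X$ satisfy $\beta^3(X)=8\pi$. This extends a theorem of Scharrer, Schlierf and West beyond the level $8\pi$ and beyond codimension one.
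\end{abstract}

\section{Introduction}

Let $\Sigma$ be a closed, connected, oriented surface of genus $p\ge1$ and let $n\ge3$. An immersion $\Phi\colon\Sigma\to\R^n$ has an area measure $\mu$ and a second fundamental form $A$, with mean curvature $H=\frac12\operatorname{tr}A$ and trace-free part $A^\circ$. Its Willmore energy and its umbilic energy are
\[
\W(\Phi)=\int_\Sigma|H|^2\dif\mu,\qquad \U(\Phi)=\frac12\int_\Sigma|A^\circ|^2\dif\mu .
\]
The Gauss equation $|H|^2=K+\frac12|A^\circ|^2$ gives $\W=\U+4\pi(1-p)$. The measure $|A^\circ|^2\dif\mu$ is unchanged by M\"obius transformations of $\Sp^n=\R^n\cup\{\infty\}$. As in \cite{KL,Riv}, we allow \emph{weak immersions}, that is, $W^{2,2}$-maps whose induced metric is bounded above and below by smooth metrics. Such a map is conformal for a complex structure on $\Sigma$, and so defines a point of the moduli space $\mathcal M_p$.

Small energy keeps this point in a compact set. This principle goes back to Simon's existence proof \cite{Sim}, and its sharp form is due to Kuwert--Li \cite{KL} and Rivi\`ere \cite{Riv2}. By the theorem of Marques--Neves \cite{MN}, the threshold in $\R^3$ is $8\pi$. Scharrer--Schlierf--West \cite[Theorem 1.3]{SSW} recently described what happens at the threshold. If $n=3$, $\W(\Phi_k)\to8\pi$ and the conformal classes diverge, then, up to M\"obius transformations, the surfaces split into two round spheres, $p+1$ catenoids and some planes, arranged as a double tree. They ask whether the least energy needed to reach an arbitrary nodal surface can be determined, and whether there is a corresponding bubble analysis. These two questions are the subject of this article.

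\subsection{Values at the boundary of the moduli space}

A \emph{nodal surface} $Y$ consists of closed Riemann surfaces $Y_v$, its \emph{components}, and finitely many disjoint pairs of points, its \emph{nodes}. The two points of a node are its \emph{branches}. The \emph{dual graph} $\Gamma_Y=(V,E)$ has a vertex for each component and an edge for each node, and is required to be connected. The genus of $Y$ is $\sum_v\genus(Y_v)+\#E-\#V+1$. The Deligne--Mumford compactification $\Mb$ consists of the stable nodal surfaces of genus $p$; for $p=1$, its only singular element is a sphere with one node. For $X\in\Mb$ we set
\[
\beta^n(X)=\inf\liminf_{k\to\infty}\W(\Phi_k),
\]
where the infimum runs over sequences of weak immersions into $\R^n$ whose conformal classes converge to $X$. This function is lower semicontinuous on $\Mb$. For $n=3$ and singular $X$, taken with its complex structure, it is the quantity asked for in \cite[Section 1.2]{SSW}. The \emph{gonality} $\gon(X)$ is the least $d$ such that $X$ is a limit of smooth surfaces carrying a nonconstant meromorphic function of degree at most $d$.

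For $p\ge2$, we call $X$ \emph{maximally degenerate} if it has $3p-3$ nodes. Every component is then a sphere with three branches, and $X$ is determined by the trivalent graph $\Gamma_X$.

\begin{defi}\label{def:fold}
A \emph{folding} of a trivalent graph $\Gamma$ consists of a subdivision of $\Gamma$, a graph map $\pi$ from this subdivision to a finite tree $T$, and integers $m_e\ge1$ on its edges. Here and below, graph maps send vertices to vertices and edges to edges. For a vertex $v$ of the subdivision, put
\[
\br(v)=\sum_{e\ni v}(m_e-1),\qquad
d_v=\max\Bigl\{\bigl\lceil1+\tfrac12\br(v)\bigr\rceil,\ \max_{\alpha\in E(T)}\sum_{e\ni v,\ \pi(e)=\alpha}m_e\Bigr\}.
\]
The \emph{degree} of the folding is $\sum_vd_v-\sum_em_e$. The folding is \emph{even} if all $\br(v)$ are even. We write $d(\Gamma)$ for the least degree of a folding and $d_\ev(\Gamma)$ for the least degree of an even folding.
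\end{defi}

Foldings are a variant of the harmonic morphisms to trees used to define the gonality of graphs \cite{Cap,CKK,CD}.

\begin{thm}\label{thm:max}
Suppose $p\ge2$ and $X\in\Mb$ is maximally degenerate with dual graph $\Gamma$. Then
\[
\beta^3(X)=4\pi\,d_\ev(\Gamma),\qquad \beta^n(X)=4\pi\,d(\Gamma)=4\pi\gon(X)\quad\text{for all }n\ge4 .
\]
For $n=3$, every bubble of a minimizing sequence, in the sense of Theorem \ref{thm:main}, is a M\"obius image of a complete branched minimal surface of finite total curvature.
\end{thm}

In genus two, for example, the theta graph has $\beta^n=8\pi$ for all $n$. Two loops joined by an edge have $\beta^3=12\pi$ and $\beta^4=8\pi$.

\subsection{Full bubble classification}

A \emph{branched immersion} is a continuous map $f$ from a closed Riemann surface to $\Sp^n$ with the following property: some M\"obius image of $f$ lies in $\R^n$, has finite area and finite $\int|A|^2\dif\mu$, and is a weak conformal immersion outside a finite set. We define $\W(f)$ as the energy of that image. Such a map has a multiplicity $m\ge1$ at each point, see Section \ref{sec:branched}.

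A \emph{model} of $X\in\Mb$ is a nodal surface from which $X$ arises by successively collapsing spheres that meet the other components in one or two nodes and carry no other node.

\begin{defi}\label{def:nodal}
A \emph{nodal immersion} $\Psi$ of $X$ consists of a model $Y$ of $X$, a graph map $\pi$ from $\Gamma_Y$ to a finite tree $T$, and branched immersions $\Psi^v\colon Y_v\to\Sp^n$, called \emph{bubbles}, such that:
\begin{enumerate}[label=(\roman*)]
\item The two branches of each node $e$ have the same multiplicity $m_e$. All other points have multiplicity one.
\item For each vertex $t$ of $T$ and each edge $\alpha$ at $t$, there is a point $x(t,\alpha)\in\Sp^n$ such that $\Psi^v(q)=x(t,\alpha)$ whenever $\pi(v)=t$ and $q\in Y_v$ is a branch of a node over $\alpha$.
\end{enumerate}
Its energy is $\W(\Psi)=\sum_v\W(\Psi^v)-4\pi\sum_em_e$.
\end{defi}

The definition is modeled on the admissible covers of Harris--Mumford \cite{HM}. We write $Y_v^*$ for $Y_v$ with the branches removed. Convergence of Riemann surfaces to a nodal surface is recalled in Section \ref{sec:model}.

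\begin{thm}\label{thm:main}
Suppose $n\ge3$, $p\ge1$ and $X\in\Mb$.
\begin{enumerate}[label=\alph*)]
\item Let $\Phi_k\colon\Sigma_k\to\R^n$ be weak conformal immersions of Riemann surfaces with $\Sigma_k\to X$ in $\Mb$ and $\sup_k\W(\Phi_k)<\infty$. After passing to a subsequence, there are a nodal immersion $\Psi$ of $X$, scales $s^v_k>0$ and points $y^v_k\in\R^n$ such that $\Sigma_k$ converges to the model $Y$ of $\Psi$,
\[
(s_k^v)^{-1}(\Phi_k-y_k^v)\rightharpoonup\Psi^v\quad\text{in }W^{2,2}_\loc(Y_v^*;\R^n)\text{ for all }v,
\]
and $\W(\Psi)\le\liminf_k\W(\Phi_k)$. If $\W(\Phi_k)\to\W(\Psi)$, the convergence is strong.
\item For every nodal immersion $\Psi$ of $X$, there are weak immersions $\Phi_k$ whose conformal classes converge to $X$ and which satisfy $\limsup_k\W(\Phi_k)\le\W(\Psi)$.
\end{enumerate}
Consequently,
\begin{equation}\label{eq:formula}
\beta^n(X)=\min\{\W(\Psi):\ \Psi\text{ is a nodal immersion of }X\text{ into }\Sp^n\}.
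\end{equation}
Every sequence that realizes $\beta^n(X)$ subconverges strongly, in the sense of a), to a minimizer.
\end{thm}

A \emph{partial conjugate} of $X$ is obtained by reversing the complex structure on some of the components, possibly none. Definition \ref{def:nodal} does not involve orientations, so partial conjugates have the same $\beta^n$ by \eqref{eq:formula}. We call $X$ a \emph{double} if it has a model made from two copies of a genus-zero nodal surface with $p+1$ marked smooth points, by joining corresponding marked points in nodes.

\begin{thm}\label{thm:8pi}
Suppose $p\ge1$ and $X\in\Mb$ is singular.
\begin{enumerate}[label=\alph*)]
\item We have $\beta^3(X)\ge8\pi$, with equality if and only if a partial conjugate of $X$ is a double. In that case, exactly $p+1$ bubbles of a minimizer are M\"obius images of catenoids, and all others are round spheres.
\item Let $n\ge4$. Assume that $X$ has a non-separating node, or that all its components have genus at most one. Then $\beta^n(X)\ge8\pi$. If equality holds, each bubble of a minimizer is a round sphere, a branched double cover of a round sphere, or a M\"obius image of an embedded complete minimal surface whose ends have total multiplicity two.
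\item If $n\ge4$ and all components of $X$ have genus at most one, then $\beta^n(X)=8\pi$ if and only if a partial conjugate of $X$ has gonality two.
\end{enumerate}
\end{thm}

The double tree and the $p+1$ catenoids in a) are those of \cite{SSW}. The condition on the complex structure and the converse are new. For instance, two spheres joined at four points always form a double tree, but they have $\beta^3=8\pi$ only if the two cross-ratios are equal or conjugate. When $X$ has only separating nodes, b) and c) use the recent proof by Ni--Wang \cite{NW} of the Willmore conjecture for tori in $\R^n$. That result is not used elsewhere.

Two things remain open. For general $X$, we do not evaluate the minimum \eqref{eq:formula}; for smooth $X$, it is the lower semicontinuous envelope of the conformally constrained infimum. We also do not remove the restrictions on $X$ in b) and c). Our argument would need a lower bound above $6\pi$ in higher genus and codimension, and information on two-ended minimal surfaces of higher genus, for which see \cite{Lee}.

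Bubble trees for immersions of bounded energy were constructed in \cite{CL,Li,BR,LR2,SSW}, and Theorem \ref{thm:main}\,a) builds on these works. In particular, the neck estimate and the matching of ends with branch points are the versions in $\R^n$ of \cite[Lemmas 2.1 and 3.1]{SSW}. The use of equality in the Li--Yau inequality, together with Schoen's characterization of the catenoid, also comes from \cite{SSW}. Branched covers were desingularized in $\R^4$ by Lamm--Sch\"atzle \cite{LS}, and Enneper bubbles at branch points appear in \cite{Mar}.

\subsection{Application to the conformally constrained problem}

\begin{cor}\label{cor:extreme}
Suppose $p\ge2$, and let the dual graph of $X$ be a trivalent tree with a loop attached at each of its $p$ leaves. Then
\[
\beta^3(X)=4\pi(p+1),\qquad \beta^n(X)=4\pi\Bigl\lfloor\frac{p+3}2\Bigr\rfloor=\max_{\Mb}\beta^n\quad\text{for }n\ge4 .
\]
No maximally degenerate surface has a larger value of $\beta^3$.
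\end{cor}

Thus, for each $\delta>0$, there is a nonempty open set of conformal classes in which every conformal immersion into $\R^3$ has energy above $4\pi(p+1)-\delta$. In $\R^4$, a dense set of classes is realized with energy below $4\pi\lfloor(p+3)/2\rfloor+\delta$, and this constant is optimal. For tori in $\R^4$, the bound $8\pi$ on the infimum in each conformal class is due to \cite{LS}.

\subsection{Structure of the article}
\begin{itemize}
\item Section \ref{sec:compact} collects the local estimates and selects the model on which the bubbles live.
\item In Section \ref{sec:main}, we order the bubbles by scale and then glue them back together. This proves Theorem \ref{thm:main}.
\item Section \ref{sec:max} proves Theorem \ref{thm:max} and Corollary \ref{cor:extreme}. The main step is to realize every vertex of a folding by a surface of the least possible energy.
\item Section \ref{sec:8pi} proves Theorem \ref{thm:8pi}.
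\item The local lemmas are proved in the two appendices.
\end{itemize}

\section{Compactness in degenerating conformal classes}\label{sec:compact}

We write $\D_r\subset\C$ for the disk of radius $r$, $\D=\D_1$, and $I(x)=x/|x|^2$. The conformal factor $\lambda$ of a weak conformal immersion $f$ is defined by $f^*g_{\R^n}=e^{2\lambda}|dz|^2$. It is continuous and solves $-\Delta\lambda=Ke^{2\lambda}$ weakly. A \emph{slab} is a subset $(\tau,\tau+1)\times\Sp^1$ of the flat cylinder. Constants may depend on $n$.

\subsection{Branched immersions}\label{sec:branched}

We use three results of Kuwert--Li \cite{KL}, which rest on the work of M\"uller--\v Sver\'ak \cite{MS}.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} \cite[Corollary 2.5]{KL} If $\int_\D|A|^2\dif\mu\le2\pi$, then for every constant $c$,
\[\|\lambda-c\|_{L^\infty(\D_{1/2})}+\|\nabla\lambda\|_{L^2(\D_{1/2})}\le C(1+\|\lambda-c\|_{L^1(\D)}).\]
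\item\label{K2} \cite[Theorem 3.1]{KL} A weak conformal immersion of $\D\setminus\{0\}$ with finite area and finite $\int|A|^2\dif\mu$ extends continuously to $0$. Moreover $\lambda=(m-1)\log|z|+\omega$ with $\omega$ continuous and an integer $m\ge1$, the \emph{multiplicity}, and $-\Delta\lambda=Ke^{2\lambda}-2\pi(m-1)\delta_0$.
\item \cite[(3.1)]{KL} If $f$ is a branched immersion and the M\"obius transformation $\Xi$ sends $x$ to $\infty$, then
\begin{equation}\label{eq:LY}
\W(f)=4\pi\sum_{q\in f^{-1}(x)}m_q+\int|H_{\Xi\circ f}|^2\dif\mu_{\Xi\circ f}.
\end{equation}
\end{enumerate}
Identity \eqref{eq:LY} contains the Li--Yau inequality \cite{LY} and shows that equality holds exactly when $\Xi\circ f$ is minimal. Put $\br(f)=\sum_q(m_q-1)$. On a surface of genus $g$, \ref{K2} gives
\begin{equation}\label{eq:GB}
\W(f)=\U(f)+4\pi(1-g)+2\pi\br(f).
\end{equation}
Summing over the bubbles of a nodal immersion, we obtain
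\begin{equation}\label{eq:U}
\W(\Psi)=\sum_v\U(\Psi^v)+4\pi(1-p).
\end{equation}

The next two lemmas are proved in Appendix \ref{app:B}. The \emph{dilatation} of an immersion is the essential supremum of the ratio of the two singular values of its differential.

\begin{lemma}\label{lem:flat}
Let $f\colon\D\to\R^n$ be as in \ref{K2}, with $f(0)=0$, and let $\delta>0$. There is a map $\tilde f$, equal to $f$ outside $\D_\delta$ and locally a weak immersion on $\D\setminus\{0\}$, which has dilatation at most $1+\delta$ and satisfies $\U(\tilde f)\le\U(f)+\delta$. Near $0$ it equals $L(z^m)$ for a linear conformal injection $L\colon\C\to\R^n$.
\end{lemma}

\begin{lemma}\label{lem:parity}
If $n=3$, then $\br(f)$ is even for every branched immersion $f$. For all $n$, a branched immersion of the sphere satisfies $\W(f)\ge4\pi\lceil1+\frac12\br(f)\rceil$.
\end{lemma}

\subsection{The conformal factor in disks and necks}

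\begin{lemma}\label{lem:local}
Let $f_k$ be weak conformal immersions of domains that exhaust a connected Riemann surface. Suppose that $\lambda_k-\log s_k$ is bounded in $L^1_\loc$ for some $s_k>0$, and that each point has a neighborhood on which $\int|A_k|^2\dif\mu_k\le2\pi$ for large $k$. Then $\lambda_k-\log s_k$ is bounded in $L^\infty_\loc$. For suitable $y_k$, a subsequence of $(f_k-y_k)/s_k$ converges weakly in $W^{2,2}_\loc$ to a weak conformal immersion, and the conformal factors converge almost everywhere. The integrals of $|H|^2$ and $|A|^2$ are lower semicontinuous. If $\int|H|^2\dif\mu$ converges locally, the convergence is strong.
\end{lemma}

\begin{proof}
Normalize $s_k=1$. The bounds follow from \ref{K1} and $\Delta f_k=2e^{2\lambda_k}H_k$. Along a subsequence, $Df_k$ converges boundedly almost everywhere. Hence $e^{-\lambda_k}A_k$ and $e^{\lambda_k}H_k$ converge weakly in $L^2_\loc$. If the norms of the latter converge, then $\Delta f_k$ converges in $L^2_\loc$, and the interior $W^{2,2}$-estimate applies.
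\end{proof}

By the Poincar\'e inequality, the hypothesis on $\lambda_k$ holds for some $s_k$ if $\nabla\lambda_k$ is bounded in $L^1_\loc$. The lemma also applies to smoothly converging complex structures, by using converging conformal charts.

The following three lemmas are proved in Appendix \ref{app:A}. The first is a weak form of an estimate of Laurain--Rivi\`ere \cite{LR1}, stated for arbitrary charts.

\begin{lemma}\label{lem:grad}
Let $\Phi$ be a weak conformal immersion of a closed Riemann surface $\Sigma$ of genus $p\ge1$ with $\int|A|^2\dif\mu\le\Lambda$. For every injective holomorphic map $\varphi\colon\D\to\Sigma$, the conformal factor of $\Phi\circ\varphi$ satisfies $\|\nabla\lambda\|_{L^1(\D_{1/2})}\le C(\Lambda,p)$.
\end{lemma}

\begin{lemma}\label{lem:neck}
For every $C_0$ there are $\eps\in(0,\pi)$, $R$ and $C$ with the following property. Let $f$ be a weak conformal immersion of $(0,L)\times\Sp^1$ such that $\int|\nabla\lambda|\le C_0$ and $\int|A|^2\dif\mu\le\eps$ on every slab. Then there is an integer $m$ with $0<|m|\le C$ such that
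\begin{equation}\label{eq:neck}
|\lambda(\tau,\theta)-\lambda(\tau',\theta')-m(\tau-\tau')|\le\tfrac14|\tau-\tau'|+C
\end{equation}
for all $\tau,\tau'\in[R,L-R]$.
\end{lemma}

\begin{lemma}\label{lem:end}
Let $f$ be a weak conformal immersion of $(0,\infty)\times\Sp^1$ with $\int|A|^2\dif\mu<\infty$ that satisfies \eqref{eq:neck} for an integer $m\neq0$. If $m<0$, then \ref{K2} applies to $f$ at $\tau=\infty$. If $m>0$, then $f\to\infty$ there and \ref{K2} applies to $I\circ f$. In both cases the multiplicity is $|m|$.
\end{lemma}

\subsection{The choice of the model}\label{sec:model}

Let $Y$ be a nodal surface, with disjoint coordinate disks $|z|<1$, $|\zeta|<1$ around the branches of each node. To \emph{plumb} a node with parameter $\kappa\in\D\setminus\{0\}$ is to remove the disks $|z|,|\zeta|\le|\kappa|$ and to identify points with $z\zeta=\kappa$. This creates a \emph{neck} $(0,L)\times\Sp^1$ with $L=-\log|\kappa|$.

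We say that $\Sigma_k$ \emph{converges to} $Y$ if it arises by plumbing all nodes with parameters tending to zero, after replacing the complex structure $j$ of $Y$ by structures $j_k\to j$ in $C^\infty$ that equal $j$ on the disks. Compact subsets of $Y_v^*$ then lie in $\Sigma_k$ for large $k$. We use the following standard properties of $\Mb$, see \cite{ACG,HK}.
\begin{itemize}
\item If $\Sigma_k\to X$ in $\Mb$, then a subsequence converges to $X$ in the sense just defined.
\item If $\Sigma_k$ converges to a model of $X$, then $\Sigma_k\to X$ in $\Mb$.
\item Quasiconformal changes with dilatation tending to $1$ do not affect the limit in $\Mb$.
\end{itemize}

\begin{prop}\label{prop:model}
Let $\Sigma_k\to X$ in $\Mb$, let $\nu_k$ be absolutely continuous measures on $\Sigma_k$ of mass at most $\Lambda$, and let $\eps>0$. Then a subsequence converges to a model $Y$ of $X$ such that:
\begin{enumerate}[label=(N\arabic*)]
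\item\label{N1} On each $Y_v^*$, the measures $\nu_k$ converge weakly to a measure without atoms of mass greater than $\eps$.
\item\label{N2} For some $R$ and all large $k$, every slab of a neck at distance at least $R$ from both ends has mass at most $\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with $Y=X$ and pass to subsequences freely. We use two operations.

If \ref{N2} fails, some neck contains slabs of mass greater than $\eps$ whose distance from both ends tends to infinity. We \emph{split the neck} there, by inserting a sphere $\C\cup\{\infty\}$ with branches $0$ and $\infty$ into the node. The new component carries limit mass at least $\eps$, and the other components are unchanged.

Suppose \ref{N1} fails at a point $x$. Shrinking the plumbing disks and applying diffeomorphisms that tend to the identity, we may assume $j_k=j$ near $x$. Fix a small closed coordinate disk around $x$ that contains no other atom of mass at least $\eps/2$. Among the disks of $\nu_k$-mass $\eps/2$ centered in it, choose one of least radius $r_k$. Then $r_k\to0$ and the centers tend to $x$, so we may move the centers to $x$ by further such diffeomorphisms. We attach at $x$ a sphere with coordinate $z/r_k$. It carries limit mass at least $\eps/2$ and has no atom of mass greater than $\eps/2$.

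A sphere created by the second operation is never modified again. Hence this operation occurs at most $2\Lambda/\eps$ times. Between two occurrences, there are at most $\Lambda/\eps$ splittings. So the process stops.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Adjacent bubbles}

Let $\Phi_k$ be as in a). The measures $\nu_k=|A_k|^2\mu_k$ have mass $4\W(\Phi_k)+8\pi(p-1)\le\Lambda$. By Lemma \ref{lem:grad}, there is $C_0=C_0(\Lambda,p)$ that bounds $\int|\nabla\lambda_k|$ on all slabs at distance at least $1$ from the ends of a neck. Take $\eps$ from Lemma \ref{lem:neck} and then $Y$ from Proposition \ref{prop:model}. Lemmas \ref{lem:local} and \ref{lem:grad} provide $s^v_k$, $y^v_k$ and weak limits $\Psi^v$ on $Y_v^*$ with finite $\int|A|^2\dif\mu$.

Consider a node $e$ with branches $q'\in Y_w$ and $q\in Y_v$. Let $(0,L_k)\times\Sp^1$ be its neck, with $\tau=0$ on the side of $w$. For some fixed $R$, estimate \eqref{eq:neck} holds on $[R,L_k-R]\times\Sp^1$. After passing to a subsequence and possibly exchanging $v$ and $w$, the integer $m=:m_e$ is positive and independent of $k$.

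We have $\lambda_k=\log s^w_k+O(1)$ at $\tau=R$ and $\lambda_k=\log s_k^v+O(1)$ at $\tau=L_k-R$. Therefore $s^w_k/s^v_k\to0$. Integrating $e^{\lambda_k}$ along the neck gives
\begin{equation}\label{eq:diam}
\diam\Phi_k([R,\tau]\times\Sp^1)\le Ce^{\lambda_k(\tau,0)}\le Cs_k^v\,e^{-3(L_k-\tau)/4}\qquad\text{for }R\le\tau\le L_k-R .
\end{equation}
Estimate \eqref{eq:neck} passes to both limits. By Lemma \ref{lem:end}, $\Psi^v$ and $\Psi^w$ extend to $q$ and $q'$ with multiplicity $m_e$. Moreover
\begin{equation}\label{eq:position}
\Psi^w(q')=\infty,\qquad \Psi^v(q)=\lim_{k\to\infty}\frac{y_k^w-y_k^v}{s_k^v}\in\R^n .
\end{equation}
For the second identity, note that $\Phi_k(R,0)=y^w_k+O(s^w_k)$. Apply \eqref{eq:diam} with $\tau=L_k-\sigma$, and let first $k$ and then $\sigma$ tend to infinity. Thus the $\Psi^v$ are branched immersions that satisfy Definition \ref{def:nodal}\,(i).

\subsection{The tree of scales}

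Pass to a subsequence along which all quotients $s^w_k/s^v_k$ and $(y^w_k-y^v_k)/s^v_k$ have limits, possibly infinite. Write $w\preceq v$ if $(s^w_k+|y^w_k-y^v_k|)/s^v_k$ is bounded. This is a preorder. Let $T$ be the partially ordered set of its equivalence classes and $\pi$ the quotient map. We may use one pair $(s^t_k,y^t_k)$ for all components in a class $t$, since this only changes the limits by similarities.

If $t\preceq t'$ and $t\preceq t''$, and $s^{t'}_k/s^{t''}_k$ is bounded, then $t'\preceq t''$ by the triangle inequality. So the classes above a given one form a chain. By \eqref{eq:position}, the classes of two components joined by a node are distinct and comparable. As $\Gamma_Y$ is connected, joining each class to its immediate successor makes $T$ a tree.

Suppose a node joins $w$ to $v$ and $\pi(w)\prec t\prec\pi(v)$. Then $s^w_k/s^t_k\to0$ and $s^t_k/s^v_k\to0$, so there is $\tau_k$ with $\lambda_k(\tau_k,0)=\log s_k^t$. By \eqref{eq:neck}, both $\tau_k$ and $L_k-\tau_k$ tend to infinity. By \eqref{eq:diam}, $|\Phi_k(\tau_k,0)-y^t_k|\le Cs_k^t$. Splitting the neck at $\tau_k$ preserves \ref{N1} and \ref{N2} and creates a component in the class $t$. After finitely many such splittings, $\pi$ is a graph map.

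For an edge $\alpha$ from $t$ to its successor $t'$, put $x(t,\alpha)=\infty$ and $x(t',\alpha)=\lim_k(y^t_k-y^{t'}_k)/s_k^{t'}$. Then \eqref{eq:position} gives Definition \ref{def:nodal}\,(ii).

Exactly one branch of each node is sent to $\infty$, and no other point is. Hence \eqref{eq:LY} and Lemma \ref{lem:local} yield
\[
\W(\Psi)=\sum_v\int_{Y_v^*}|H_{\Psi^v}|^2\dif\mu_{\Psi^v}\le\liminf_{k\to\infty}\W(\Phi_k).
\]
If $\W(\Phi_k)\to\W(\Psi)$, then $\int|H|^2\dif\mu$ converges locally on every $Y_v^*$, and the convergence is strong by Lemma \ref{lem:local}. This proves a).

\subsection{Gluing}

Let $\Psi$ be a nodal immersion of $X$ and let $\delta>0$. For each edge $\alpha=tt'$ of $T$, choose M\"obius transformations with $M_\alpha(x(t,\alpha))=0$ and $M'_\alpha(x(t',\alpha))=\infty$. Since $T$ is a tree, for each $r>0$ there are M\"obius transformations $\Xi_t$ such that
\[
\Xi_t^{-1}\circ\Xi_{t'}=M_\alpha^{-1}\circ(rM'_\alpha)\qquad\text{for all edges }\alpha=tt'.
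\]

Consider a node of multiplicity $m$ over $\alpha$, with branches $q\in Y_v$ over $t$ and $q'\in Y_w$ over $t'$. Modify $M_\alpha\circ\Psi^v$ near $q$ and $I\circ M'_\alpha\circ\Psi^w$ near $q'$ by Lemma \ref{lem:flat}. Do this at all nodes, in disjoint disks, and keep the names of the maps. After rescaling the local coordinates, there are linear isometries $L_0,L_1\colon\C\to\R^n$ and $\rho>0$ such that
\[
M_\alpha\circ\Psi^v=L_0(z^m),\qquad M'_\alpha\circ\Psi^w=L_1(\zeta^{-m})\qquad\text{for }|z|,|\zeta|\le\rho .
\]
Plumb by $z\zeta=r^{1/m}$, and map the part of each $Y_v$ outside these disks by $\Xi_{\pi(v)}\circ\Psi^v$. In the target coordinate $M_\alpha\circ\Xi_t^{-1}$, the maps on the two sides of the neck $r^{1/m}/\rho\le|z|\le\rho$ are $L_0(z^m)$ and $L_1(z^m)$.

Because $n\ge3$, there is a smooth path $L_s$, $0\le s\le1$, of linear isometries from $L_0$ to $L_1$ that is constant near its endpoints. Let $\ell$ be the length of the neck. We fill the neck with
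\[
z\mapsto L_{s(z)}(z^m),\qquad s(z)=\ell^{-1}\log(\rho/|z|).
\]
On each slab, after rescaling, this map is $O(1/\ell)$-close in $C^2$ to a planar map $L_s(z^m)$. Its dilatation is therefore $1+O(1/\ell)$, and $\int|A|^2\dif\mu=O(\ell\cdot\ell^{-2})$ on the whole neck. Note that $\ell\to\infty$ as $r\to0$.

After a M\"obius transformation, the resulting map omits $\infty$ and is a weak immersion $\Phi$. By the invariance of $\U$ and by \eqref{eq:U},
\[
\W(\Phi)=\U(\Phi)+4\pi(1-p)\le\W(\Psi)+2\delta\,\#E+o(1)\qquad\text{as }r\to0 .
\]
Its dilatation with respect to the plumbed surface is at most $1+\delta+o(1)$, and the plumbed surfaces converge to $X$. A diagonal sequence with $\delta\to0$ proves b).

It remains to see that $X$ has a nodal immersion, so that $\beta^n(X)<\infty$. Immerse all components of $X$ conformally in $\Sp^3$, which is possible by \cite{Gar}. Place them over the center of a star with one leaf for each branch. Replace each node by a chain of three immersed spheres, lying over the first leaf, the center and the second leaf, that pass through the required points. Now \eqref{eq:formula} and the last assertion follow from a) and b), since $\beta^n(X)$ is realized by a diagonal sequence. \qed

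\section{Maximally degenerate surfaces}\label{sec:max}

In this section, $X$ is maximally degenerate with dual graph $\Gamma$, unless stated otherwise.

\subsection{The lower bound}\label{sec:lower}

Let $\Psi$ be a nodal immersion of $X$. All components of its model are spheres. The graph $\Gamma_Y$ is a subdivision of $\Gamma$, which we call the \emph{core}, with trees attached. Restricting $\pi$ and $m_e$ to the core gives a folding.

If $v$ lies outside the core and $e$ is its edge towards the core, then $\W(\Psi^v)\ge4\pi m_e$ by \eqref{eq:LY}. If $v$ lies in the core, then $\W(\Psi^v)\ge4\pi d_v$. Indeed, Lemma \ref{lem:parity} and $\br(\Psi^v)\ge\br(v)$ account for the first term in the definition of $d_v$, and \eqref{eq:LY} accounts for the second. Summing, we find that $\W(\Psi)$ is at least $4\pi$ times the degree of the folding.

Let $n=3$. Applying Lemma \ref{lem:parity} inductively, starting at the leaves, shows that $m_e$ is odd on all edges outside the core. It follows that $\br(v)$ is even on the core. Hence
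\begin{equation}\label{eq:lower}
\beta^n(X)\ge4\pi\,d(\Gamma),\qquad\beta^3(X)\ge4\pi\,d_\ev(\Gamma).
\end{equation}

\subsection{The three types of vertices}\label{sec:types}

Fix a folding. We treat a vertex of valence two as trivalent, by adding a fictitious edge of weight one in a new direction. This changes neither $\br(v)$ nor $d_v$. A vertex with weights $a,b,c$ is then of one of three types.
\begin{itemize}
\item[I.] All three edges have the same image in $T$, and $d_v=a+b+c$.
\item[II.] Only the edges with weights $a$ and $b$ have the same image, and $d_v=\max\{a+b,c\}$.
\item[III.] The images are distinct, and $d_v=\max\{a,b,c,\lceil(a+b+c-1)/2\rceil\}$.
\end{itemize}
A map from the sphere \emph{realizes} $v$ if it has multiplicities $a,b,c$ at three marked points, and two marked points have the same image exactly when the corresponding edges do.

M\"obius transformations act transitively on triples of distinct points, both in the domain and in the target. So realizations of all vertices define a model of $X$, and they can be moved to satisfy Definition \ref{def:nodal}\,(ii) with prescribed points $x(t,\alpha)$, distinct for each $t$.

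\begin{lemma}\label{lem:rational}
Every vertex $v$ is realized by a rational function of degree $d_v$. In type III with $a+b+c=2d_v+1$, this function has no unmarked branch points.
\end{lemma}

\begin{proof}
For type I, take $z^a(z-1)^b(z-2)^c$, marked at $0,1,2$. For type II, take $z^a(z-1)^b(z-2)^{c-a-b}$, marked at $0,1,\infty$.

For type III, write $d=d_v$ and assume first that $a+b+c=2d+1$. Put $k=a+b-d$, so that $1\le k\le\min\{a,b\}$. The cycles
\[
(1,2,\dots,a)\qquad\text{and}\qquad(a,a-1,\dots,a-k+1,\,a+1,\dots,d)
\]
have lengths $a$ and $b$ and act transitively on $\{1,\dots,d\}$. Applying the first and then the second gives the cycle $(1,\dots,a-k,\,a+1,\dots,d,\,a)$, whose length is $d-k+1=c$. Riemann's existence theorem yields a connected cover of degree $d$ with this monodromy over three points. It has genus zero by the Riemann--Hurwitz formula.

If $a+b+c<2d+1$, increase the three numbers, without exceeding $d$, until their sum is $2d+1$. Write each of the resulting cycles as a cycle of the original length times the least number of transpositions, and give these transpositions their own branch values.
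\end{proof}

\subsection{Higher codimension}

The first lemma is the usual smoothing of admissible covers \cite{HM}.

\begin{lemma}\label{lem:smooth}
Let $Y$ be a model of an arbitrary $X\in\Mb$, and let $\pi\colon\Gamma_Y\to T$ be a graph map to a tree. Let $f_v\colon Y_v\to\hat\C$ be nonconstant holomorphic maps with equal multiplicities $m_e$ at the two branches of each node. Suppose that they satisfy Definition \ref{def:nodal}\,(ii), with points $x(t,\alpha)$ that are distinct for each $t$. Then $\gon(X)\le d:=\sum_v\deg f_v-\sum_em_e$.
\end{lemma}

\begin{proof}
Suppose a point of $Y_v^*$ is mapped to $x(t,\alpha)$ with multiplicity $m$, where $t=\pi(v)$ and $\alpha=tt'$. Attach there a sphere over $t'$, at its point $\infty$. Map it by $z^m$, in a target coordinate with $x(t',\alpha)=\infty$. This does not change $d$. The new sphere requires further attachments only over edges other than $\alpha$, so the process moves outward in $T$ and stops.

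Now all preimages of the points $x(t,\alpha)$ are branches. The total degree over $t$ thus equals the total multiplicity over any edge at $t$. Hence it is independent of $t$, and it equals $d$ because $\#V(T)-\#E(T)=1$.

Choose coordinates $x,y$ at $x(t,\alpha)$ and $x(t',\alpha)$, and coordinates at the nodes over $\alpha$ in which the maps are $x=z^{m_e}$ and $y=\zeta^{m_e}$. Plumb the target spheres by $xy=\kappa$ and the nodes by $z\zeta=\kappa^{1/m_e}$. This gives holomorphic maps of degree $d$ to a sphere, from surfaces that converge to $X$ as $\kappa\to0$.
\end{proof}

\begin{lemma}\label{lem:gon}
If $n\ge4$, then $\beta^n(X)\le4\pi\gon(X)$ for all $X\in\Mb$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be smooth, and let $f\colon\Sigma\to\hat\C\subset\Sp^n$ be holomorphic of degree $d$, so that $\W(f)=4\pi d$. At each branch point, of multiplicity $m$ say, attach a sphere over a new leaf and map it by $z\mapsto(z^m,z)\in\C^2$. This is a minimal immersion with one end of multiplicity $m$, so its energy is $4\pi m$ by \eqref{eq:LY}. We obtain a nodal immersion of $\Sigma$ of energy $4\pi d$. The claim follows from \eqref{eq:formula} and the lower semicontinuity of $\beta^n$.
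\end{proof}

Lemmas \ref{lem:rational} and \ref{lem:smooth} give $\gon(X)\le d(\Gamma)$. Together with \eqref{eq:lower} and Lemma \ref{lem:gon}, this proves Theorem \ref{thm:max} for $n\ge4$.

\subsection{Codimension one}

In $\R^3$, only branch points of odd multiplicity can be removed in this way. We therefore replace some of the rational functions by minimal surfaces.

\begin{lemma}\label{lem:minimal}
If $\br(v)$ is even, then $v$ is realized by a branched immersion $f\colon\hat\C\to\Sp^3$ with $\W(f)=4\pi d_v$ whose unmarked branch points all have odd multiplicity.
\end{lemma}

\begin{proof}
By assumption, $a+b+c$ is odd.

\emph{Type I.} Put $d=a+b+c$ and $f=z^a(z-1)^b(z-\xi)^c$ with $\xi\ne0,1$. The unmarked finite critical points of $f$ are the roots of
\[
Q(z)=a(z-1)(z-\xi)+bz(z-\xi)+cz(z-1),
\]
which does not vanish at $0,1,\xi$. The discriminant of $Q$ is $((a+b)\xi+a+c)^2-4ad\xi$. This is a quadratic polynomial in $\xi$ with the nonzero values $(a+c)^2$ at $0$ and $(b+c)^2$ at $1$. Choose $\xi$ to be one of its roots. Then $f$ has one unmarked point of multiplicity $3$, and multiplicity $d$ at $\infty$.

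\emph{Type III with $a+b+c=2d_v+1$.} This is Lemma \ref{lem:rational}.

In the remaining cases we use the Weierstrass representation
\begin{equation}\label{eq:weier}
f=\operatorname{Re}\int h(z)\,\bigl(l_1^2-l_2^2,\ i(l_1^2+l_2^2),\ 2l_1l_2\bigr)\dif z .
\end{equation}
Here $h$ is rational, and $l_1,l_2$ is a basis of the polynomials of degree at most one. The vector in \eqref{eq:weier} is isotropic, never vanishes, and has degree two. Recall that a nondegenerate symmetric complex bilinear form $B$ on a two-dimensional space has a basis with $B(l_1,l_1)=B(l_2,l_2)=0$ and with any prescribed nonzero value of $B(l_1,l_2)$.

\emph{Types II and III with $c>a+b$.} In type III, this is the only remaining case up to relabeling. Take
\[
h=z^{a-1}(z-1)^{b-1}(z-2)^{c-a-b-1}.
\]
Then $f$ has multiplicities $a$ and $b$ at $0$ and $1$, and the odd multiplicity $c-a-b$ at $2$. It has a single end, of multiplicity $c$, at $\infty$. By Lemma \ref{lem:end} and \eqref{eq:LY}, $\W(f)=4\pi c=4\pi d_v$. The form $B(l,l')=\int_0^1hll'\dif z$ is definite on real polynomials, hence nondegenerate. For a basis as above,
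\[
f(1)-f(0)=\bigl(0,0,2\operatorname{Re}B(l_1,l_2)\bigr).
\]
Choose $B(l_1,l_2)=i$ for type II and $B(l_1,l_2)=1$ for type III.

\emph{Type II with $c<a+b$.} Take
\[
h=z^{-a-1}P(z),\qquad P(z)=(z-1)^{c-1}(z-2)^{a+b-c-1}=\sum_jP_jz^j .
\]
In the basis $1,z$, the form $B(l,l')=\operatorname{Res}_0(hll')$ has determinant $P_aP_{a-2}-P_{a-1}^2$. All roots of $P$ are positive, and $0\le a-1\le a+b-2=\deg P$. So $P_{a-1}\ne0$, and Newton's inequalities show that the determinant is negative. Choose a basis as above with $B(l_1,l_2)=1$. The residue of the integrand in \eqref{eq:weier} is then the real vector $(0,0,2)$, so $f$ is single-valued. It has ends of multiplicities $a$ and $b$ at $0$ and $\infty$, multiplicity $c$ at $1$, and the odd multiplicity $a+b-c$ at $2$. Hence $\W(f)=4\pi(a+b)=4\pi d_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max} for $n=3$]
Realize all vertices of an even folding by Lemma \ref{lem:minimal}, and position them as in Section \ref{sec:types}. At each unmarked branch point, of odd multiplicity $m\ge3$, attach over a new leaf the Enneper surface
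\[
\operatorname{Re}\int\bigl(1-z^{m-1},\ i(1+z^{m-1}),\ 2z^{(m-1)/2}\bigr)\dif z .
\]
It is immersed and has one end of multiplicity $m$, so its energy is $4\pi m$. The result is a nodal immersion of $X$ whose energy is $4\pi$ times the degree of the folding. With \eqref{eq:formula} and \eqref{eq:lower}, we obtain $\beta^3(X)=4\pi d_\ev(\Gamma)$.

For a minimizer, all inequalities in Section \ref{sec:lower} are therefore equalities. So each bubble either attains equality in the Li--Yau inequality, or has $\W(\Psi^v)=4\pi+2\pi\br(v)$. In the first case it is a M\"obius image of a minimal surface, by \eqref{eq:LY}. In the second case $A^\circ=0$ by \eqref{eq:GB}. The Codazzi equation, which holds in distributions, then makes the scalar mean curvature constant. So the bubble covers a round sphere and is a M\"obius image of a multiple plane.
\end{proof}

\subsection{Proof of Corollary \ref{cor:extreme}}

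For a folding, put $r_v=2d_v-2-\br(v)\ge0$. Summation shows that its degree is
\[
1-p+\tfrac12\sum_vr_v .
\]
Say that the folding \emph{turns} at $v$ if two edges at $v$, with weights $a$ and $b$, have the same image. If such a vertex has valence two, then $r_v=a+b\ge2$. If it has valence three, then $2d_v\ge a+b+c$, so $r_v\ge1$.

The image of a subdivided loop is a tree with at least two leaves. So the folding turns at two or more vertices of the loop, and at most one of them is trivalent. Each of the $p$ disjoint loops thus contributes at least $3$ to $\sum_vr_v$. For an even folding it contributes at least $4$, because all $r_v$ are even. Hence
\[
d(\Gamma)\ge\lceil1+p/2\rceil=\lfloor(p+3)/2\rfloor,\qquad d_\ev(\Gamma)\ge p+1 .
\]

Every smooth surface of genus $p$ has a nonconstant meromorphic function of degree at most $\lfloor(p+3)/2\rfloor$, see \cite[Chapter V]{ACGH}. By Lemma \ref{lem:gon}, $\beta^n\le4\pi\lfloor(p+3)/2\rfloor$ on all of $\Mb$ when $n\ge4$.

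Finally, let $\Gamma$ be any trivalent graph of genus $p$. Let $T$ be a spanning tree of $\Gamma$, with a leaf added for each of the $2p$ remaining half-edges. Map each remaining edge $vw$ to the walk that goes from $v$ to its leaf and back, then through the tree to $w$, and then to the other leaf and back. Give all edges weight one. This folding is even, with $r_v=2$ at $2p$ vertices and $r_v=0$ elsewhere. So $d_\ev(\Gamma)\le p+1$, and Theorem \ref{thm:max} completes the proof. \qed

\section{The level \texorpdfstring{$8\pi$}{8pi}}\label{sec:8pi}

\subsection{Excluding branch points below \texorpdfstring{$12\pi$}{12pi}}

For a nodal immersion and an edge $\alpha$ of $T$, define the \emph{weight} $m(\alpha)=\sum_{\pi(e)=\alpha}m_e$. Fix an edge $\alpha_0$. At each vertex of $T$, call the edge that points towards $\alpha_0$ \emph{outgoing}; at the endpoints of $\alpha_0$, this is $\alpha_0$ itself. Let $o_v$ be the total multiplicity of the nodes of $Y_v$ over the outgoing edge. In $\sum_vo_v$, the nodes over $\alpha_0$ are counted twice and all others once. Hence, by \eqref{eq:LY},
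\begin{equation}\label{eq:weight}
\W(\Psi)=4\pi m(\alpha_0)+\sum_v\bigl(\W(\Psi^v)-4\pi o_v\bigr)\ge4\pi m(\alpha_0).
\end{equation}
Note also that every cycle of $\Gamma_Y$ contains two edges with the same image in $T$.

The next lemma extends \cite[Lemma 4.1]{SSW} from the level $8\pi$ to all energies below $12\pi$.

\begin{lemma}\label{lem:unbranched}
If $n=3$ and $\W(\Psi)<12\pi$, then $m_e=1$ for all nodes $e$.
\end{lemma}

\begin{proof}
By \eqref{eq:weight}, all weights are at most $2$. By Lemma \ref{lem:parity}, each component has an even number of branches of multiplicity $2$. If there were any, the edges with $m_e=2$ would contain a cycle. Some edge of $T$ would then have weight at least $4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:8pi}}

\emph{Step 1: the lower bound.} Let $\Psi$ be a nodal immersion of $X$, and suppose that all weights are at most one. Then $\Gamma_Y$ is a tree, all bubbles are unbranched, and
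\[
\W(\Psi)=4\pi+\sum_v(\W(\Psi^v)-4\pi).
\]
Since $X$ is singular and stable, and has only separating nodes, two of its components have positive genus. Each of them has energy at least $2\pi^2$. For $n=3$ this is \cite{MN}. For $n\ge4$ these components are tori by hypothesis, and we use \cite[Theorem 1.1]{NW}. Both results extend to weak immersions by smooth approximation. So $\W(\Psi)\ge4\pi^2-4\pi>8\pi$.

Together with \eqref{eq:weight}, this proves $\beta^n(X)\ge8\pi$. From now on, let $\W(\Psi)=8\pi$. Then all weights are at most $2$, and we can choose $\alpha_0$ of weight $2$.

\emph{Step 2: the bubbles.} Equality in \eqref{eq:weight} gives $\W(\Psi^v)=4\pi o_v$, so $o_v\in\{1,2\}$ for all $v$. Send the point belonging to the outgoing edge to $\infty$. By \eqref{eq:LY}, $\Psi^v$ becomes a complete minimal surface whose ends are exactly its outgoing branches.

If $o_v=1$, the monotonicity formula shows that this surface is a plane. If $o_v=2$, it is either embedded, or it has a point of density two. In the latter case it is a cone, by monotonicity, and hence a double cover of a plane, by analyticity. This proves b).

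\emph{Step 3: the tree.} By \eqref{eq:LY}, every edge at $t$ has weight at most $\sum_{\pi(v)=t}o_v$, which is the weight of the outgoing edge. So the edges of weight $2$ form a subtree. The bubbles outside this subtree are round spheres with one outgoing node each. They form trees that are collapsed in $X$, and we discard them. Now every edge of $T$ has weight $2$, and over each vertex $t$ we find one of the following.
\begin{itemize}
\item[(P)] Two round spheres. Each has exactly one node over each edge at $t$.
\item[(D)] One branched double cover of a round sphere.
\item[(M)] One embedded minimal surface with $o_v=2$. Then $t$ is a leaf, because any other edge at $t$ would have weight at most one.
\end{itemize}
In every case, the points $x(t,\alpha)$ at $t$ are distinct. In case (P), both spheres contain all these points. Sending one of them to $\infty$, we see that some M\"obius transformation maps the second sphere onto the first and fixes their intersection pointwise. So we may assume that the two images coincide. This identifies the two components, conformally or anticonformally, in a way that matches their branches.

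\emph{Step 4: $n=3$.} By Lemma \ref{lem:unbranched}, no bubble is branched. So (D) does not occur, and each surface of type (M) has two embedded ends. By Schoen's theorem \cite{Sch}, it is a catenoid.

If no vertex has type (P), then $T$ is a single edge, there are two catenoids, and $p=1$. In this case $X$ is a double. Otherwise the vertices of type (P) form a subtree, over which $\Gamma_Y$ consists of two disjoint copies of that subtree. Each catenoid joins the two copies. As the genus is $p$, there are $p+1$ catenoids. Collapse them to nodes, and conjugate the second component over $t$ whenever the identification from Step 3 is anticonformal. This shows that a partial conjugate of $X$ is a double.

Conversely, let $X$ be the double of a marked genus-zero surface $Z$. Let $T$ be the dual graph of $Z$ with a leaf added for each marked point. Map the two copies of each component of $Z$ in the same way onto a round sphere. Into each of the $p+1$ joining nodes, insert a catenoid over the corresponding leaf. A catenoid has $\U=4\pi$, so \eqref{eq:U} gives the energy $4\pi(p+1)+4\pi(1-p)=8\pi$. Since partial conjugates have the same $\beta^3$, this proves a).

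\emph{Step 5: $n\ge4$ and components of genus at most one.} On a sphere or a torus, every effective divisor of degree two is the polar divisor of a meromorphic function. Replace each bubble of type (M) by such a function, with poles at its ends. Over the other vertices, identify the common image sphere with $\hat\C$, and conjugate the components on which the map is antiholomorphic. Lemma \ref{lem:smooth} now applies with $d=2$. So a partial conjugate of $X$ has gonality two. The converse follows from Lemma \ref{lem:gon} and Step 1. This proves c). \qed

\appendix

\section{Proofs of Lemmas \ref{lem:grad}--\ref{lem:end}}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:grad}]
We use the truncation argument of Boccardo--Gallou\"et \cite{BG}. Write $\Phi^*g_{\R^n}=e^{2u}h$, where $h$ has constant curvature $0$ or $-1$. Then $\|\Delta_hu\|_{L^1}\le M:=\Lambda/2+4\pi(p-1)$. Let $c$ be a median of $u\circ\varphi$ on $\D$. Test the equation for $u$ with $\psi(u-c)$, where $\psi(s)=\int_0^s(1+|\sigma|)^{-3/2}\dif\sigma$, so that $|\psi|\le2$. By conformal invariance, and writing $u$ for $u\circ\varphi$, we get
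\[
\int_\D|\nabla u|^2(1+|u-c|)^{-3/2}\le2M .
\]
The functions $(1+(u-c)_\pm)^{1/4}-1$ thus have bounded Dirichlet energy, and each vanishes on half of $\D$. By the Sobolev--Poincar\'e inequality they are bounded in $L^6(\D)$. Hence $\int_\D(1+|u-c|)^{3/2}\le C$, and the Cauchy--Schwarz inequality bounds $\int_\D|\nabla u|$.

It remains to bound the gradient of $\lambda-u$, which is the conformal factor of $\varphi^*h$, at a point $z_0\in\D_{1/2}$. Lift $\varphi$ to a univalent map $\tilde\varphi$ into the universal cover $\C$ or $\D$, with $\tilde\varphi(z_0)=0$. The gradient at $z_0$ has length $|\tilde\varphi''/\tilde\varphi'|(z_0)$. This is at most $8$ by Bieberbach's inequality.
\end{proof}

For the next two proofs, let $F$ be a weak conformal immersion of $\R\times\Sp^1$ with $A=0$ and $|\lambda|\le C(1+|\tau|)$. Then $F$ is a holomorphic function of $\tau+i\theta$ with values in a plane. The harmonic function $\log|F'|$ has linear growth, so $F'=ce^{m(\tau+i\theta)}$. Since $F$ is periodic in $\theta$, it follows that
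\begin{equation}\label{eq:planar}
F=y+L(e^{m(\tau+i\theta)})\qquad\text{with }m\in\Z\setminus\{0\},\ y\in\R^n,\ L\text{ linear and conformal.}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:neck}]
By \ref{K1} and the Poincar\'e inequality, the oscillation of $\lambda$ is at most $C$ on slabs away from the ends. Let $\bar\lambda(\tau)$ be the mean of $\lambda$ over $(\tau,\tau+1)\times\Sp^1$.

We claim that, for small $\eps$ and large $R$, the number $\bar\lambda(\tau+1)-\bar\lambda(\tau)$ is within $\frac14$ of a nonzero integer for all $\tau\in[R,L-R]$. Otherwise take counterexamples with $\eps\to0$ and $R\to\infty$, translated to $\tau=0$. By Lemma \ref{lem:local}, they subconverge after rescaling to a map of the form \eqref{eq:planar}. For this map the difference equals $m$, a contradiction.

By continuity, the integer does not depend on $\tau$, and it is bounded by the oscillation estimate. Summing over consecutive slabs gives \eqref{eq:neck}.
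\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:end}]
If $m<0$, the area is finite and \ref{K2} applies. In cylindrical coordinates it gives $\lambda=-m'\tau+O(1)$, where $m'$ is the multiplicity. Then \eqref{eq:neck} forces $m'=|m|$.

Let $m>0$. Integrating \eqref{eq:neck} gives $|f|\le Ce^\lambda$ for $\tau\ge1$. For any $\tau_j\to\infty$, the maps $e^{-\lambda(\tau_j,0)}f(\tau_j+\cdot\,,\cdot)$ subconverge locally uniformly to a map \eqref{eq:planar}, by Lemma \ref{lem:local}. Its exponent is $m$ by \eqref{eq:neck}. The bound on $|f|$ shows that it tends to $0$ as $\tau\to-\infty$, so $y=0$. It follows that $|f|\ge ce^\lambda$ for large $\tau$.

Thus $\hat f=I\circ f$ has conformal factor $\hat\lambda=\lambda-2\log|f|=-\lambda+O(1)$, and it has finite area near the puncture. By Liouville's equation, the integral of $\hat K$ over $\{\tau_0<\tau<\tau_1\}$ is $-2\pi$ times the increment of the derivative of the circle mean of $\hat\lambda$. Since $\hat\lambda\ge-C\tau$, this integral is bounded above along some sequence $\tau_1\to\infty$. The Gauss equation and the invariance of $\U$ now give $\int|\hat H|^2\dif\hat\mu<\infty$. Hence $\int|\hat A|^2\dif\hat\mu<\infty$, and the first case applies to $\hat f$.
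\end{proof}

\section{Proofs of Lemmas \ref{lem:flat} and \ref{lem:parity}}\label{app:B}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
By \ref{K2} and Lemma \ref{lem:local}, there are $r_j\to0$ such that $F_j(z)=r_j^{-m}f(r_jz)$ converges strongly in $W^{2,2}_\loc(\C\setminus\{0\})$ to a planar map $F$. Its conformal factor is $(m-1)\log|z|+\omega(0)$, and $|F|\le C|z|^m$. So $F=L(z^m)$.

This convergence need not hold in $C^1$, so a direct cut-off may fail to be an immersion. We first mollify, using an argument of Schoen--Uhlenbeck \cite{SU}. Let $\rho$ be a radial mollifier supported in $\D$. Let $\eta\colon\C\to[0,1]$ be smooth, equal to $1$ on $\D_2$ and to $0$ outside $\D_3$. For small $\sigma>0$, define on $\Omega=\{1<|z|<4\}$
\[
G_j(z)=\int F_j(z+\sigma\eta(z)y)\,\rho(y)\dif y .
\]
The same operation leaves the harmonic map $F$ unchanged. For fixed $\sigma$, it follows that $G_j\to F$ in $W^{2,2}(\Omega)$ and smoothly on $\{1<|z|<2\}$. Also $G_j=F_j$ for $|z|\ge3$.

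Up to an error $C\sigma$, the matrix $DG_j(z)$ is an average of $DF_j$ over the disk $B$ of radius $\sigma\eta(z)$ around $z$. By the Poincar\'e inequality, this average lies within $C\|D^2F_j\|_{L^2(B)}\le C\sigma+o(1)$ of a value of $DF_j$, uniformly in $z$. These values are conformal matrices with norm bounded above and below. So, for small $\sigma$ and large $j$, the $G_j$ are uniformly nondegenerate and have dilatation at most $1+\delta$. Convergence in $W^{2,2}$ then gives $\U(G_j)\to\U(F)=0$.

Finally, interpolate between $G_j$ and $F$ with a fixed cut-off function in $\{1<|z|<2\}$, extend by $F$ on $\D$, and scale back. For large $j$ this is the required map.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:parity}]
By \ref{K2}, $\int K\dif\mu=4\pi(1-g)+2\pi\br(f)$. For $n=3$, this integral is $4\pi$ times the degree of the Gauss map. That map lies in $W^{1,2}$, so its degree is an integer \cite{SU}. Hence $\br(f)$ is even.

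By \eqref{eq:GB}, it remains to show that $\U(f)\ge2\pi$ if $g=0$, $n\ge4$ and $\br(f)$ is odd. For smooth surfaces in $\R^4$, the bound of $\U$ by the normal Euler number is Wintgen's inequality \cite{Win}; we use holonomy to treat all $n$.

Let $f\colon\hat\C\to\R^n$. Apply Lemma \ref{lem:flat} at all branch points and at $\infty$, and then convolve on $\C$ with a radial mollifier of small radius. Near these points the map is harmonic, so it is unchanged there. Elsewhere it remains an immersion, by the argument in the previous proof. These steps increase $\U$ by an arbitrarily small amount. We may thus assume that $f$ is smooth and is planar near its branch points, though it need no longer be conformal.

The tangent planes now form a smooth oriented bundle over the sphere, with odd Euler number $2+\br(f)$. So the normal bundle has nonzero second Stiefel--Whitney class. Sweep out the sphere once by loops through a base point. Their normal holonomies form a noncontractible loop in $SO(n-2)$ of length at most $\int|R^\perp|\dif\mu$. Here we use the bi-invariant metric with $|e_1\wedge e_2|=1$. Every nonconstant closed geodesic of this metric has length at least $2\pi$, and therefore so does every noncontractible loop. The Ricci equation gives
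\[
|R^\perp|=2|A^\circ_{11}\wedge A^\circ_{12}|\le|A^\circ_{11}|^2+|A^\circ_{12}|^2=\tfrac12|A^\circ|^2 .
\]
Hence $\U(f)\ge2\pi$.
\end{proof}

\end{document}
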